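\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}
\title{Discrete spectra and invariant polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y^m(q)$ consist of the values at $q>1$ of all integer polynomials whose coefficients lie in $[-m,m]$. Akiyama and Komornik showed that this set has no accumulation point exactly when $q$ is a Pisot number or $q\ge m+1$. We give a short, self-contained proof of their theorem. If $q<m+1$ and $Y^m(q)\cap[-1,1]$ is finite, then we exhibit, for each other conjugate $p$ of $q$, a convex polygon that is mapped into itself by multiplication by $p$. This rules out $\abs{p}>1$ and $\abs{p}=1$ at the same time.
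\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $q>1$ be a real number and $m$ a positive integer. The \emph{$m$-spectrum} of $q$ is the set
\begin{equation*}
Y=Y^m(q):=\set{s_0+s_1q+\cdots+s_nq^n\ :\ n\ge 0,\ s_i\in\ZZ,\ \abs{s_i}\le m}.
\end{equation*}
It is symmetric about $0$, it contains $1$, and
\begin{equation}\label{11}
qy+s\in Y\quad\text{whenever}\quad y\in Y,\ s\in\ZZ,\ \abs{s}\le m.
\end{equation}
Its topology depends on whether $q$ is a \emph{Pisot number}, that is, an algebraic integer greater than $1$ with all its remaining conjugates in the open unit disc.

Interest in these sets comes largely from questions of Erd\H os--Jo\'o--Komornik \cite{EJK} related to expansions in noninteger bases. For a non-Pisot number $q$, Bugeaud \cite{Bug} found that $Y^m(q)$ accumulates at $0$ for some $m$, and Erd\H os--Komornik \cite{EK} obtained an accumulation point as soon as $m\ge q-q^{-1}$. The sharp result, which contains a conjecture of Borwein--Hare \cite{BH}, is the main theorem of Akiyama--Komornik \cite{AK}:

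\begin{theorem}\label{t11}
The set $Y^m(q)$ is without accumulation points in $\RR$ if and only if $q\ge m+1$ or $q$ is a Pisot number.
\end{theorem}

Our purpose is to give a simpler proof of this theorem.

The ``if'' part is easy, and we repeat the known arguments, due to Garsia \cite{Gar} and to de~Vries (see \cite{AK}). Let $q$ be a Pisot number with remaining conjugates $p_1,\ldots,p_r$. The difference of two distinct points of $Y$ has the form $P(q)$, where $P$ has integer coefficients in $[-2m,2m]$. The norm $P(q)P(p_1)\cdots P(p_r)$ is a nonzero integer and $\abs{P(p_i)}\le 2m/(1-\abs{p_i})$, so $\abs{P(q)}$ has a positive lower bound independent of $P$. This also covers the integer $q=m+1$. If $q>m+1$, then an element of $Y$ with leading digit $s_n\ne0$ has modulus at least
\begin{equation*}
q^n-m\,\frac{q^n-1}{q-1}>\frac{q-1-m}{q-1}\,q^n .
\end{equation*}
Hence $n$ is bounded on every bounded part of $Y$, and such a part is finite.

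The ``only if'' part is contained in the following statement.

\begin{proposition}\label{p12}
If $1<q<m+1$ and $Y^m(q)\cap[-1,1]$ is finite, then $q$ is a Pisot number.
\end{proposition}

The problem is to exclude a conjugate $p\ne q$ with $\abs{p}\ge1$. In \cite{AK} this is done with the help of three lemmas from \cite{EK}, by constructing an infinite expansion $\sum s_iq^{-i}=0$ whose digits have signs adapted to the powers of $p$. There are four cases according to the position of $p$, and the unit circle calls for a delicate study of the limit points of the partial sums of $\sum s_ip^{-i}$. The later results of Feng \cite{Feng} and Frougny--Pelantov\'a \cite{FP} use Theorem \ref{t11} as an ingredient. Bandt--Meyer \cite[Theorem 4]{BM} recently gave a more direct route to the Pisot property, through Meyer sets and a theorem of Pisot, but under the stronger hypothesis that $0$ is isolated in $Y^{4m}(q)$.

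Our proof uses no infinite series or limits, and it treats all $p$ alike. Let $\sigma$ be the field embedding that sends $q$ to $p$. Take points $a\le0\le b$ of $Y$ with $0<b-a\le1$, join $(a,\sigma(a))$ to $(b,\sigma(b))$ in $\RR\times\CC$, and mark the point where this segment meets the plane $\set{0}\times\CC$. We show that the convex hull of the finitely many marked points is mapped into itself by multiplication by $p$. If $\abs{p}\ge1$, this forces $p$ to be a root of unity, which is absurd.

As far as we know this construction is new, but the ideas around it are not. Invariant polygons were used by Dmitriev--Dynkin \cite{DD} to locate the eigenvalues of stochastic matrices. Avila--Delecroix \cite{AD} proved the Pisot property of certain matrix products by showing that they act on a hyperplane as stochastic matrices. Inflating a pair of points and reducing it to short pairs resembles the overlap algorithm of Solomyak \cite{Sol}. Our proof that $q$ is an algebraic integer is the usual one (compare Parry \cite{Par} and \cite[Lemma 1.3]{EK}), and the link between monotone coefficients and Pisot numbers is familiar from Brauer \cite{Bra}.

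Since Proposition \ref{p12} involves only the interval $[-1,1]$, it also shortens the way to Feng's refinement of Theorem \ref{t11}: only the first of the three steps of his argument in \cite{Feng} is needed.

\begin{corollary}[Feng]\label{c13}
If $1<q<m+1$ and $q$ is not a Pisot number, then $0$ is an accumulation point of $Y^m(q)$.
\end{corollary}

Section \ref{s2} completes the proof of Theorem \ref{t11}. Section \ref{s3}, on which that proof does not depend, derives the corollary. Two questions are stated in Section \ref{s4}.

\section{Proof of Theorem \ref{t11}}\label{s2}

We have to prove Proposition \ref{p12}. We begin with two classical facts. The first is the strict form of the Enestr\"om--Kakeya theorem.

\begin{lemma}\label{l21}
If $1=y_0>y_1>\cdots>y_k>0$ and $p\in\CC$, $\abs{p}\ge1$, then
\begin{equation*}
y_0p^k+y_1p^{k-1}+\cdots+y_k\ne0.
\end{equation*}
\end{lemma}

\begin{proof}
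Suppose that the sum vanishes. Multiplying it by $(p-1)p^{-k-1}$ we get
\begin{equation*}
1=(y_0-y_1)p^{-1}+\cdots+(y_{k-1}-y_k)p^{-k}+y_kp^{-k-1}.
\end{equation*}
The coefficients on the right are positive and add up to $1$, and $\Re(p^{-j})\le1$ for all $j\ge 1$. Hence $\Re(p^{-1})=1$, so $p=1$. But for $p=1$ the sum is positive.
\end{proof}

\begin{lemma}\label{l22}
Let $V\subset\CC$ be a finite set with a nonzero element, and let $K$ be its convex hull. If $\abs{p}\ge1$ and $pV\subset K$, then $p$ is a root of unity.
\end{lemma}

\begin{proof}
Choose $z\in V$ of largest modulus. Since discs are strictly convex, every point of $K\setminus V$ has modulus less than $\abs{z}$. We have $pK\subset K$, so the points $z,pz,p^2z,\ldots$ lie in $K$, and their moduli are at least $\abs{z}$. Thus they all lie in $V$, and two of them coincide. As $z\ne0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p12}]\mbox{}
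\medskip

\emph{Step 1: the orbit of $1$.} Put $y_0=1$ and $y_{j+1}=qy_j-d_j$, where $d_j$ is the integer for which $0<y_{j+1}\le1$. Since $0<qy_j<m+1$, we have $0\le d_j\le m$. By \eqref{11} all $y_j$ belong to the finite set $Y\cap[-1,1]$, so two of them are equal. As $y_j$ is the value at $q$ of a monic integer polynomial of degree $j$, it follows that $q$ is an algebraic integer.

If $qy_j>m$, then $d_j=m$ and $y_j-y_{j+1}=m-(q-1)y_j>0$. This cannot happen for every $j$. For the first index $k$ at which it fails we have
\begin{equation}\label{21}
1=y_0>y_1>\cdots>y_k>0\quad\text{and}\quad qy_k\le m.
\end{equation}
\smallskip

\emph{Step 2: the polygon.} Assume for a contradiction that $q$ has a conjugate $p\ne q$ with $\abs{p}\ge1$. Let $\sigma:\QQ(q)\to\CC$ be the embedding with $\sigma(q)=p$, and put $\tau(x):=\sigma(x)-x$. Then
\begin{equation}\label{22}
\tau(x+s)=\tau(x)\quad(s\in\ZZ)\qquad\text{and}\qquad\tau(qx)=p\tau(x)+(p-q)x.
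\end{equation}
For distinct $a,b\in\QQ(q)$ with $a\le0\le b$ we define
\begin{equation}\label{23}
v(a,b):=\frac{b\sigma(a)-a\sigma(b)}{b-a}=\tau(a)+\frac{\abs{a}}{b-a}\bigl(\tau(b)-\tau(a)\bigr).
\end{equation}
The first expression shows that
\begin{equation}\label{24}
v(qa,qb)=p\,v(a,b)\quad\text{and}\quad v(-b,-a)=-v(a,b).
\end{equation}
Call such a pair $(a,b)$ \emph{short} if $a,b\in Y$ and $b-a\le1$. Let $V$ be the set of values of $v$ on short pairs, and let $K$ be its convex hull. Then $V=-V$, and $V$ is finite because both members of a short pair lie in $Y\cap[-1,1]$.

We claim that
\begin{equation}\label{25}
\tau(qy)\in V\quad\text{whenever}\quad y\in Y\text{ and }\abs{qy}\le m.
\end{equation}
Indeed, choose an integer $s$ with $-m\le s\le qy\le s+1\le m$. The pair $(qy-s-1,\,qy-s)$ is short by \eqref{11}. The function $\tau$ takes the value $\tau(qy)$ at both of its members, so by \eqref{23} this is also the value of $v$ on the pair.

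In particular $\tau(qy_k)\in V$. Since $\tau(y_0)=0$ and $\tau(y_{j+1})=\tau(qy_j)$, repeated use of \eqref{22} gives
\begin{equation*}
\tau(qy_k)=(p-q)(y_0p^k+y_1p^{k-1}+\cdots+y_k).
\end{equation*}
By \eqref{21} and Lemma \ref{l21}, this element of $V$ is not zero.
\medskip

\emph{Step 3: the inclusion $pV\subset K$.} Let $(a,b)$ be a short pair. Replacing it by $(-b,-a)$ if necessary, we may assume that $\abs{a}\le1/2$. Write $\alpha=\tau(qa)$ and $\beta=\tau(qb)$. By \eqref{24} and \eqref{23},
\begin{equation}\label{26}
p\,v(a,b)=\alpha+\frac{q\abs{a}}{q(b-a)}\,(\beta-\alpha),
\end{equation}
which is a point of the segment from $\alpha$ to $\beta$. Since $\abs{qa}<(m+1)/2\le m$, we have $\alpha\in V$ by \eqref{25}.

If $qb\le m$, then \eqref{25} gives $\beta\in V$ as well, and so $p\,v(a,b)\in K$.

If $qb>m$, then the pair $(qa,\,qb-m)$ is short, by \eqref{11} and because $q(b-a)-m\le q-m<1$. As $\tau(qb-m)=\beta$, the set $V$ contains
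\begin{equation*}
\gamma:=v(qa,\,qb-m)=\alpha+\frac{q\abs{a}}{q(b-a)-m}\,(\beta-\alpha).
\end{equation*}
The denominator here is positive and smaller than the one in \eqref{26}. Hence $p\,v(a,b)$ lies on the segment from $\alpha$ to $\gamma$, and again it belongs to $K$.
\medskip

By Lemma \ref{l22} we now have $p^n=1$ for some $n\ge1$. Then $\sigma(q^n-1)=0$, so $q^n=1$, contrary to $q>1$. Therefore $q$ is a Pisot number.
\end{proof}

\section{Proof of Corollary \ref{c13}}\label{s3}

The corollary follows from Proposition \ref{p12} and the next lemma. The lemma and its proof are, in our notation, a special case of Step 1 of the proof in \cite[Section 2]{Feng}.

\begin{lemma}\label{l31}
If $1<q<m+1$ and $0$ is isolated in $Y$, then $Y\cap[-1,1]$ is finite.
\end{lemma}

\begin{proof}
Let $X_n$ be the set of sums $\sum_{i=0}^{n-1}s_iq^i$ with $s_i\in\set{0,\ldots,m}$, and let $X=\bigcup_nX_n$. Then $Y=X-X$ and $q^nX+X_n\subset X$. Since $X_{n+1}=qX_n+\set{0,\ldots,m}$ and $q<m+1$, induction shows that consecutive points of $X_n$ are at most $1$ apart.

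By hypothesis, the distances between distinct points of $X$ have a positive lower bound. So among the intervals $J=[c,c+1]$ with $c\ge0$ we may choose one containing the largest number of points of $X$. Fix $n$ so large that
\begin{equation*}
X\cap J\subset X_n\quad\text{and}\quad q^n+c+1\le \frac{m}{q-1}(q^n-1)=\max X_n;
\end{equation*}
this is possible because $m>q-1$. For every $u\in X$ we have
\begin{equation}\label{31}
X\cap(q^nu+J)=q^nu+(X\cap J),
\end{equation}
since the left side contains the right side and cannot have more elements.

Now let $y=u-u'\in[0,1]$ with $u,u'\in X$. The interval $q^ny+J$ lies in $[0,\max X_n]$, so it contains a point $x'\in X_n$. Then $q^nu'+x'$ belongs to the left side of \eqref{31}, and hence equals $q^nu+x$ for some $x\in X_n$. Thus $y$ lies in the finite set $q^{-n}(X_n-X_n)$. As $Y=-Y$, the lemma follows.
\end{proof}

\section{Open problems}\label{s4}

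We mention two related questions which the argument above does not answer.

\begin{enumerate}
\item Bandt--Meyer \cite{BM} conjecture that $q>1$ is a Pisot number whenever a Delone set $\Lambda$ satisfies $\Lambda=q\Lambda+F$ with $F$ finite, and they deduce the case $q<2$ from Corollary \ref{c13}. Our polygon relies on equally spaced digits, through the periodicity of $\tau$. Does it have an analogue for general $F$?

\item Let $m=1$, and let $1<q<(1+\sqrt5)/2$ be a non-Pisot number. By Corollary \ref{c13} the gaps between consecutive points of $X$ become arbitrarily small. Do they tend to zero? See \cite{AK,Feng} for this question and for partial results.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AK} S. Akiyama and V. Komornik, \emph{Discrete spectra and Pisot numbers}, J. Number Theory 133 (2013), 375--390; arXiv:1103.4508.

\bibitem{AD} A. Avila and V. Delecroix, \emph{Some monoids of Pisot matrices}, arXiv:1506.03692.

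\bibitem{BM} C. Bandt and Y. Meyer, \emph{Self-similar Delone sets and Pisot numbers}, arXiv:2608.11867.

\bibitem{BH} P. Borwein and K. G. Hare, \emph{Some computations on the spectra of Pisot and Salem numbers}, Math. Comp. 71 (2002), 767--780.

\bibitem{Bra} A. Brauer, \emph{On algebraic equations with all but one root in the interior of the unit circle}, Math. Nachr. 4 (1951), 250--257.

\bibitem{Bug} Y. Bugeaud, \emph{On a property of Pisot numbers and related questions}, Acta Math. Hungar. 73 (1996), 33--39.

\bibitem{DD} N. Dmitriev and E. Dynkin, \emph{On characteristic roots of stochastic matrices} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. 10 (1946), 167--184.

\bibitem{EJK} P. Erd\H os, I. Jo\'o and V. Komornik, \emph{On the sequence of numbers of the form $\varepsilon_0+\varepsilon_1q+\cdots+\varepsilon_nq^n$, $\varepsilon_i\in\{0,1\}$}, Acta Arith. 83 (1998), 201--210.

\bibitem{EK} P. Erd\H os and V. Komornik, \emph{Developments in non-integer bases}, Acta Math. Hungar. 79 (1998), 57--83.

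\bibitem{Feng} D.-J. Feng, \emph{On the topology of polynomials with bounded integer coefficients}, J. Eur. Math. Soc. 18 (2016), 181--193; arXiv:1109.1407.

\bibitem{FP} C. Frougny and E. Pelantov\'a, \emph{Two applications of the spectrum of numbers}, Acta Math. Hungar. 156 (2018), 391--407; arXiv:1512.04234.

\bibitem{Gar} A. M. Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. 102 (1962), 409--432.

\bibitem{Par} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

\bibitem{Sol} B. Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems 17 (1997), 695--738.

\end{thebibliography}

\end{document}
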